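# Near-Optimal Multiple-access Communication of Short Messages via Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Gaussian multiple-access channel with output feedback when the number of users is proportional to the block length and each user has only $k$ bits to send. At a spectral efficiency of $R$ nats per channel use, every reliable scheme needs $E_b/N_0\ge(\sinh R/R)^2\log 2$. This is the known limit for infinitely long messages, and it includes a cooperative power gain that is unbounded in $R$. We show that the limit can be met within an absolute constant factor for every $R$ and every $k$, including $k=1$, with all users decoded correctly. The factor tends to one as $k$ grows, uniformly in $R$. For every $k$, it is $1+o(R)$ as $R\to0$. At every spectral efficiency, one-bit messages with feedback need strictly less energy than arbitrarily long messages without feedback. The main construction makes independent users share information, so that they can transmit as a single virtual user.

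## I. Introduction

Gallager's survey [1] contrasts two approaches to multiple access. Information theory treats noise and interference accurately, but gives each user a very long message. Network models allow many users with short packets, but simplify the channel. Stripping CDMA [2] and the Distributed Rate Splitting scheme of Cao and Yeh [3] reduce the coordination that the first approach requires. They divide the signal into many thin layers and approach the sum capacity by successive decoding. Each layer, however, still carries a long codeword from a backlogged user.

Many-user models [4]–[6] let the number of users grow with the block length. Without feedback, this has a severe cost. When the growth is linear, no finite energy per bit gives vanishing error probability, even under a per-user criterion [7].

Two lines of work suggest that feedback changes the picture. Polyanskiy, Poor and Verdú [8] send a single bit at $E_b/N_0=\log 2$, but with one user and unlimited bandwidth. For a fixed number of users with infinitely long messages, Ozarow [9] and Kramer [10] use feedback to correlate the inputs, and Sula, Gastpar and Kramer [11] prove that Kramer's code achieves the symmetric sum capacity. In the many-user limit of their formula, studied in [12], the total power needed for sum rate $R$ is

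$$P^*(R)=\frac{2\sinh^2R}{R}. \tag{1}$$

The corresponding power without feedback is $e^{2R}-1$, which is about $2R$ times larger when $R$ is large. These codes build up their gain while each message is refined to ever greater precision. A user with one bit cannot take part in that process.

In this paper, we show that short messages retain the gain. Let $P_k(R)$ be the least total power with which linearly many $k$-bit users can all be decoded. We prove that

$$P^*(R)\le P_k(R)\le c\,P^*(R)\qquad\text{for all }k\ge1,\ R>0,$$

where $c$ is an absolute constant, and that

$$\lim_{k\to\infty}\ \sup_{R>0}\ \frac{P_k(R)}{P^*(R)}=1 .$$

Both statements include the range $R\gg k$, where one channel use must deliver the entire messages of many users. We do not determine whether $P_k=P^*$ for any finite $k$.

Rate splitting turns one real user into many virtual users. Our scheme also does the reverse. A team of users sends a hash of its messages in the low-order digits of the channel input, where energy is cheap. The hash leaves a short list of candidates. The team then resolves the list coherently in the high-order digits, where energy is expensive. Cooperative resolution of a list goes back to Cover and Leung [13]. Here it must be done by users who generally cannot identify the correct candidate, and with only a bounded loss of rate.

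Section II gives the model and the lower bound. Section III develops a layering tool and treats low spectral efficiency. Section IV proves the constant-factor result. Section V presents a variation that brings the factor to one as $k$ grows.

## II. $M$-user Gaussian Multiple-access Channel with Feedback

The output in slot $t$ is

$$Y_t=\sum_{i=1}^M X_{it}+Z_t ,$$

where the $Z_t$ are independent standard Gaussian variables. The messages $W_i$ are independent and uniform on $\{0,1\}^k$. The input $X_{it}$ is a function of $W_i$, the past outputs, and public randomness $\omega$ that is independent of the messages and the noise. Logarithms are natural unless a base is shown.

A pair $(R,P)$ is *achievable* if there are codes of length $n=n(M)$ such that, as $M\to\infty$,

$$\liminf \frac{Mk\log2}{n}\ge R,\qquad \limsup\frac Mn\max_i\sum_t \mathsf E X_{it}^2\le P,$$

and the probability that any message is decoded incorrectly tends to zero. Let $P_k(R)$ be the infimum of such $P$. The minimum $E_b/N_0$ is $P_k(R)\log 2/(2R)$. The function $P_k$ is nondecreasing, and running a one-bit code $k$ times shows that $P_k\le P_1$.

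The lower bound can be deduced from [11]. We give a short direct proof, which combines the dependence-balance idea of Hekstra and Willems [14] with transport to a Gaussian variable, as used in [15].

**Lemma 1.** Let $X_1,\dots,X_M$ have finite variances and be jointly independent of $Z\sim\mathcal N(0,1)$. Put $X=\sum_iX_i$, $Y=X+Z$ and $I=I(X;Y)$. Then

$$2\sinh^2 I\le\Big(\sum_i\mathsf EX_i^2\Big)\Big(\sum_i I(X_i;Y)\Big).$$

*Proof:* Let $f$ and $F$ be the density and distribution function of $Y$, and let $\phi$ and $\Phi$ be those of $Z$. Put $\tau=\Phi^{-1}\circ F$, so that $T=\tau(Y)$ is standard Gaussian. The function $\psi=\phi\circ\Phi^{-1}$ is concave, since $\psi''=-1/\psi$. Hence

$$f(y)=\mathsf E\,\psi(\Phi(y-X))\le\psi(F(y))=\phi(\tau(y)).$$

It follows that $u=1/\tau'(Y)\ge1$. A change of variables gives $\mathsf E\log u=h(Y)-h(T)=I$. Gaussian integration by parts gives $\mathsf E[YT]=\mathsf Eu$ and $\mathsf E[ZT]=\mathsf E[1/u]$. Since $\sinh$ is convex on $[0,\infty)$,

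$$\mathsf E[XT]=2\,\mathsf E\sinh(\log u)\ge2\sinh I .$$

A distribution with mean $a$ has divergence at least $a^2/2$ from $\mathcal N(0,1)$. Therefore $\mathsf E(\mathsf E[T|X_i])^2\le2I(X_i;Y)$, and

$$\mathsf E[X_iT]\le\sqrt{2\,\mathsf EX_i^2\; I(X_i;Y)}.$$

Sum over $i$ and apply the Cauchy–Schwarz inequality. $\square$

**Theorem 1.** For all $k$ and $R$, $P_k(R)\ge P^*(R)$.

*Proof:* For a code of total power $P$, put

$$\bar I=\frac1nI(W_1,\dots,W_M;Y^n|\omega),\qquad \bar J=\frac1n\sum_iI(W_i;Y^n|\omega).$$

Apply Lemma 1 in slot $t$, conditionally on $(\omega,Y^{t-1})$. Take square roots and average over the past and over $t$. Jensen's inequality, the Cauchy–Schwarz inequality and the chain rule give $2\sinh^2\bar I\le P\bar J$.

The messages are independent, so $\bar J\le\bar I$ and $P\ge P^*(\bar I)$. Fano's inequality gives $\liminf\bar I\ge R$, and $P^*$ is continuous and increasing. $\square$

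## III. Rate Splitting with Feedback

### A. Completing a Partial Transmission

A *block* is a scheme with finitely many users and slots and with bounded inputs. Its rate is its message entropy per slot. Its *transmit power* $P$ and *received power* $S$ are the time averages of $\mathsf E\sum_iX_{it}^2$ and $\mathsf E(\sum_iX_{it})^2$.

We first remove rare errors by occasional strong transmissions, in the manner of [16].

**Lemma 2.** There is a function $\eta$, with $\eta(\delta)\to0$ as $\delta\to0$, such that the following holds for small $\delta$. Suppose that $B$ bits have public estimates with average error probability at most $\delta$. For large $B$, all the bits can be recovered with probability at least $1-1/B$. The number of slots, the transmit energy and the received energy are each at most $\eta(\delta)B$.

*Proof:* Divide the bits into sets of size $m=\lfloor\frac14\log_2(1/\delta)\rfloor$ and give each set one slot. The holder of bit $j\in\{0,\dots,m-1\}$ adds $\delta^{-1/8}2^j$ to its input if that bit's estimate is wrong. Both expected energies are at most $B\delta\cdot\delta^{-1/4}4^m\le B\delta^{1/4}$.

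Rounding the output identifies the error pattern of a set, except with probability at most $2\exp(-\delta^{-1/4}/8)\le\delta^2$. Repeat with $\delta^2,\delta^4,\dots$ until the error bound is below $B^{-2}$. The total energy is $O(B\delta^{1/4})$, and the number of slots is $O(B/\log(1/\delta)+\log\log B)$. $\square$

Call $(R,P,S)$ *attainable* if, for every $\delta>0$, some block has rate at least $R-\delta$, powers at most $P+\delta$ and $S+\delta$, and average bit error probability at most $\delta$. In that case $(R,P)$ is achievable. Indeed, we may repeat the block with fresh users, apply Lemma 2, and permute the users' roles at random to equalize their energies.

A *source* is a pair $(U,W)$, where $U$ is public and $W$ is a finite collection of possibly dependent bits, each held by some user. The next lemma combines the thin layers of [2], [3] with wideband feedback signaling of the kind used in [8].

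**Lemma 3.** Fix a block of length $n$ with powers $(P,S)$, a source with $H=H(W|U)>0$, and $\rho,\delta>0$. For some $m$, we can run $m$ copies of the block and also send at least $(\rho-\delta)mn/H$ independent copies of the source, in at most $(1+\delta)mn$ slots. The transmit and received powers are at most

$$P+(1+S)(e^{2\rho}-1)+\delta\qquad\text{and}\qquad(1+S)e^{2\rho}-1+\delta .$$

With probability at least $1-\delta$, all the source copies are decoded and all the copies of the block behave as they would alone.

*Proof:* See the Appendix.

**Corollary 1.** Suppose that a block has rate $R_0$ and powers $(P,S)$, and leaves residual entropy $\xi=H(W|Y^n,\omega)/n$ per slot, where $W$ denotes all its messages. Then for every $\rho>0$, the following triple is attainable:

$$\frac1{1+\xi/\rho}\left(R_0,\ \ P+\frac\xi\rho(e^{2\rho}-1),\ \ S+\frac\xi\rho(e^{2\rho}-1)\right).$$

*Proof:* Run many independent copies of the block. Then apply Lemma 3 to a silent block and the source with $U=(Y^n,\omega)$. $\square$

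Lemma 3, applied to a silent block and a single fair bit, also gives

$$P_k(R)\le e^{2R}-1=\frac{2R}{1-e^{-2R}}P^*(R)\le(1+2R)P^*(R). \tag{2}$$

This bound uses no cooperation. The rest of the paper improves on it.

### B. Low Spectral Efficiency

As $R\to0$, we have $e^{2R}-1=2R+2R^2+O(R^3)$, whereas $P^*(R)=2R+O(R^3)$. One-bit users can remove the entire quadratic term.

**Theorem 2.** Uniformly in $k$, $P_k(R)=2R+o(R^2)$ as $R\to0$. Moreover, $P_k(R)<e^{2R}-1$ for all $k$ and all $R>0$.

*Proof:* It suffices to take $k=1$. Fix a small $\delta>0$, on which the implied constants may depend. Call a user *active* while the posterior probability $p$ that its bit $W_i$ is one lies in $[\delta,1-\delta]$. For a small $s>0$, an active user forms

$$x_i=\sqrt s\,\frac{W_i-p}{\sqrt{p(1-p)}} .$$

In each round, divide the active users into batches of size $N$, where $N\ge1/s$ is a power of two. Let $u_1,\dots,u_N$ be orthonormal Hadamard vectors. In slot $t$ of a batch, user $i$ sends $u_{ti}(x_i-\hat x_i)$, where

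$$\hat x=\frac s{1+s}\sum_{t'<t}Y_{t'}u_{t'} .$$

Since $\hat x$ is orthogonal to $u_t$, we have $Y_t=\langle u_t,x\rangle+Z_t$. After $N$ slots, the receiver has observed each $x_i$ in independent unit noise, and the messages remain conditionally independent. The received power is $s$, and the transmit power is

$$s-\frac{N-1}{2N}\,\frac{s^2}{1+s}=s-\frac{s^2}2+O(s^3).$$

Clipping $\hat x$ at a high level makes the inputs bounded. The receiver can undo the known effect on the output, and the powers change arbitrarily little.

To bound the information gained, let $\ell(y)=\mathsf E e^{x_iy-x_i^2/2}$. Since $x_i$ is centered and $|x_i|\le\sqrt{s/\delta}$, we have $|\ell(y)-1|=O(se^{2|y|})$. If $x_i'$ is an independent copy of $x_i$, then

$$\mathsf E(\ell(Z)-1)^2=\mathsf Ee^{x_ix_i'}-1=\frac{s^2}2+O(s^3).$$

Using $z\log z\le(z-1)+\frac12(z-1)^2+|z-1|^3$, we obtain

$$I(x_i;x_i+Z)=\frac s2-\mathsf E[\ell(Z)\log\ell(Z)]\ge\frac s2-\frac{s^2}4-Cs^3 .$$

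Choose $s$ so that the last expression equals $R$. The transmit power is then $2R+O(R^3)$, and the received power is $e^{2R}-1+O(R^3)$.

A user is active for at most $(\log2)/R$ rounds on average. After a fixed number of rounds, it is therefore still active with probability at most $\delta$. Its residual entropy is then at most $h_2(\delta)+\delta$, where $h_2$ is the binary entropy function. By the law of large numbers, the number of batches in each round can be fixed in advance, with negligible waste and negligible probability of overflow.

This phase conveys at least $R$ nats per slot in the limit of many users. Add idle slots to make that figure $R$, and apply Corollary 1 with $\rho=R$. The completion takes a fraction at most $(h_2(\delta)+\delta)/\log2$ of the time. Hence, for every $\varepsilon>0$ and all sufficiently small $R$, the triple

$$\big(R,\ \ 2R+\varepsilon R^2,\ \ e^{2R}-1+\varepsilon R^2\big) \tag{3}$$

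is attainable. Together with Theorem 1, this proves the first claim.

Now fix any $R>0$. Take (3) at a small rate $r<R$ with $\varepsilon=e^{-2R}$, and apply Lemma 3 with $\rho=R-r$. The resulting power is at most

$$2r+\varepsilon r^2+(e^{2r}+\varepsilon r^2)(e^{2(R-r)}-1)\le e^{2R}-1-r^2.\qquad\square$$

## IV. Cooperation among One-bit Users

To illustrate the scheme, suppose that the receiver has narrowed the bits of $G$ users to two words that differ in $G/2$ positions. The users in those positions know which word is correct. They can jointly produce an amplitude $A$ with total energy $2A^2/G$. We show that a longer random list still allows a gain of order $G$ divided by the list size.

### A. Teams and Lists

A *team* consists of $G$ users with bits $w\in\{0,1\}^G$. For a prime $q$, choose public, independent, uniform $a_1,\dots,a_G\in\mathbb Z_q$. The team's *hash* is $\sum_ia_iw_i \bmod q$. Its *list* $\mathcal L$ is the set of binary words with that hash. Call the list *good* if

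$$\sum_{x,y\in\mathcal L,\ x\ne y}\kappa(x,y)^2\le\frac14,\qquad\text{where }\ \kappa(x,y)=\frac1G\sum_i(-1)^{x_i+y_i}.$$

**Lemma 4.** Put $\lambda=2^G/q$. Then $\mathsf E|\mathcal L|\le1+\lambda$, and the list is good except with probability at most $4(\lambda^2+2\lambda)/G$.

A good list has at most $G$ words. For every subset $\mathcal L'$ of a good list and every $f:\mathcal L'\to[-1,1]$, there are real numbers $c_i$ such that

$$\sum_ic_i(-1)^{x_i}=f(x)\ \text{ for all }x\in\mathcal L',\qquad\sum_ic_i^2\le\frac{2|\mathcal L'|}G .$$

*Proof:* A word $x\ne w$ belongs to $\mathcal L$ with probability $1/q$. If $w,x,y$ are distinct, then $x-w$ and $y-w$ have different nonempty supports. They are thus linearly independent over $\mathbb Z_q$, and both words belong to $\mathcal L$ with probability $1/q^2$.

For each $x$, $\sum_y\kappa(x,y)^2=2^G/G$. The sum defining goodness therefore has mean at most $(2\lambda+\lambda^2)/G$. Markov's inequality gives the probability bound.

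Let $B$ be the matrix with rows $((-1)^{x_i})_i$ for $x\in\mathcal L'$. Goodness gives $\|BB^{\mathsf T}/G-\mathrm{Id}\|\le1/2$. In particular, the rows are linearly independent. Take $c=B^{\mathsf T}(BB^{\mathsf T})^{-1}f$. Then $|c|^2=f^{\mathsf T}(BB^{\mathsf T})^{-1}f\le2|\mathcal L'|/G$. $\square$

If user $i$ sends $c_i(-1)^{w_i}$, the inputs add to exactly $f(w)$. No user needs to know $w$ or $f(w)$.

### B. The Protocol

Fix an integer $b\ge5$ and numbers $D\ge1$ and $\Delta>0$, and let $G\to\infty$. Put $J=1+\lceil(2/b)\log_2G\rceil$, so that

$$2^{b(J-1)}\ge G^2,\qquad 2^J\le4G^{2/5}.$$

By the prime number theorem, there are distinct primes $q_1,\dots,q_b$ with

$$2^G/q_s=(1+o(1))D2^J.$$

Let $q$ now denote their product. Let $V$ be the power of two in $[G^2,2G^2)$. The block has $n=G^2$ slots.

*PROTOCOL:* Each slot carries three kinds of data.

1. **Hashes.** There are $b$ fresh teams, and the team of type $s$ uses the prime $q_s$. Each member contributes the integer in $[0,q)$ that equals $a_iw_i$ modulo its own prime and zero modulo the other primes. The sum $\Sigma$ of these contributions determines all the hashes.

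2. **Plain bits.** There are $2\log_2V$ further fresh users. Their bits are the binary digits of two integers $u,u'\in[0,V)$.

3. **Cooperative digits.** In the $J$ slots after its hash, a team sends digits numbered $j=J,J-1,\dots,1$. Its current list is split by a public rule into two parts whose sizes differ by at most one. The digit $d$ identifies the part containing $w$, which becomes the current list. A team whose original list is not good sets every digit to zero.

Each digit is masked by a fresh public fair coin $\chi$, giving $d'=d\oplus\chi$. The team uses Lemma 4 to produce the required multiple of $d'-\chi$, and the receiver adds the same multiple of $\chi$. Teams missing during the first $J$ slots are assigned $d=0$.

Write $d'_{j,s}$ for the masked digit number $j$ of type $s$ in the current slot, and put

$$F=\sum_{s=1}^bd'_{1,s},\qquad \Lambda=\sum_{j=2}^J\sum_{s=1}^b2^{\,b(J-j)+s-1}d'_{j,s}+2^{\,b(J-1)}F .$$

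The last digits of the $b$ teams are simply added, since no later transmission in the block depends on them. The coins make $F$ binomial with parameters $(b,\frac12)$, independently from slot to slot.

The users scale their contributions so that, with the receiver's additions, the channel input is $\Delta T$, where

$$T=u+(V+2G)\big[\Sigma+qu'+q(V+2bG)\Lambda\big]. \tag{4}$$

The coefficient of $F$ in $T$ is

$$Q=(V+2G)\,q\,(V+2bG)\,2^{b(J-1)} .$$

Let $N_t$ be the integer nearest to $Z_t/\Delta$. By rounding, the receiver obtains $T+N_t$. If $|N_t|\le G$, then $0\le u+N_t+G<V+2G$, so the receiver recovers the bracket in (4). Since $0\le\Sigma+qu'<q(V+2bG)$, it then recovers $\Sigma\bmod q$, all the digits with $j\ge2$, and $F$. The users compute the same quantities from the feedback.

The plain bits are there to avoid a loss of rate. They fill the positions affected by the noise and by the carries from $\Sigma$, which would otherwise have to be left empty.

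**Lemma 5.** As $G\to\infty$, the protocol followed by Corollary 1 achieves a pair $(R,P)$ with

$$R\ge\log(\Delta Q)+H(F)-\tfrac12\log(2\pi e)-\Delta-\frac bD-o(1), \tag{5}$$

$$P\le\frac{25\,bD\,\Delta^2Q^2}{G}. \tag{6}$$

*Proof:* The event that some $|N_t|$ exceeds $G$ has probability at most $2ne^{-\Delta^2G^2/2}$, and it is independent of the messages and of $\omega$. Even on this event, the total energy is at most $Q^2$ times a polynomial in $G$, because good lists have at most $G$ words. The total message entropy is also polynomial in $G$. The event is therefore negligible in both of the estimates below. Outside it, the protocol behaves as if the integers $T$ were received without noise.

*Power.* In each slot, $O(G)$ users send hashes or plain bits, each with amplitude at most $\Delta Q/G^2$. Their power is $o(Q^2/G)$.

Before digit $j$, the current list has at most $\lceil2^{j-J}|\mathcal L|\rceil$ words, and the mean of this number is at most $2^{j+1}D$ for large $G$. Digit $1$ has coefficient $Q$ in $T$. Digit $j\ge2$ has coefficient at most $2^{-b(j-2)}Q$. By Lemma 4, the digits have power at most

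$$\frac{4bD\Delta^2Q^2}G\Big(2+\sum_{j\ge2}2^j4^{-b(j-2)}\Big).$$

The expression in parentheses is less than $6.1$. Thus the block satisfies (6).

*Residual entropy.* We reveal the missing information in three steps.

First reveal the $N_t$. Since $(\mathsf EN_t^2)^{1/2}\le1/\Delta+1/2$, the cost per slot is at most

$$H(N_t)\le\tfrac12\log\big(2\pi e(\mathsf EN_t^2+\tfrac1{12})\big)\le\tfrac12\log(2\pi e)-\log\Delta+\Delta .$$

All the integers $T$ are now known. Next reveal the individual digits $d'_{1,s}$. Their sum is known, so this costs at most $b\log2-H(F)$ per slot.

Finally reveal the teams' words. A team with a good list that has sent all its digits has at most $1+2^{-J}|\mathcal L|$ candidates left. For any other team, the logarithm of the number of candidates exceeds $\log(1+2^{-J}|\mathcal L|)$ by at most $J\log2$. The expected fraction of such teams is $O(G^{-1/5}+J/n)$. By Jensen's inequality, this step costs at most $b\log(1+D)+o(1)$ per slot.

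Now $\Sigma$ is known, and (4) determines $u$ and $u'$. Hence

$$\xi\le H(N_t)+b\log2-H(F)+b\log(1+D)+o(1).$$

*Rate.* The rate of the block is

$$R_0=2\log V+bG\log2=\log Q+b\log2+b\log D+o(1).$$

Thus $R_0-\xi$ is at least the right side of (5). Apply Corollary 1 with $e^{2\rho}-1$ equal to the right side of (6). This preserves (6). Since $\xi=O(1)$ and $R_0/\rho\to1$, the final rate is

$$\frac{R_0}{1+\xi/\rho}\ge R_0-\xi\frac{R_0}\rho=R_0-\xi-o(1).\qquad\square$$

**Theorem 3.** There is an absolute constant $c$ such that $P_k(R)\le cP^*(R)$ for all $k\ge1$ and $R>0$.

*Proof:* Take $b=5$ and $D=\Delta=1$. Lemma 5 gives rate at least $\log Q-c_1$, for an absolute constant $c_1$, with power at most $125Q^2/G$.

We have $\log Q=5G\log2+O(\log G)$, and $\log Q$ changes by a bounded amount when $G$ increases by one. For large $R$, choose the least $G$ with $\log Q\ge R+c_1$. This gives $P_1(R)=O(e^{2R}/R)=O(P^*(R))$. For bounded $R$, use (2). Finally, $P_k\le P_1$. $\square$

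The derivative of $\log P^*(R)$ is $2\coth R-1/R>1$. Theorems 1 and 3 therefore have the following consequence.

**Corollary 2.** For every $k$ and every total power $P$, the largest achievable spectral efficiency is within $\log c$ nats of the solution of $P^*(R)=P$. As $P\to\infty$, it equals

$$\tfrac12\log P+\tfrac12\log\log P+O(1),$$

uniformly in $k$.

## V. A Variation for Longer Messages

With longer messages, a set of users can share enough information to act as one sender in Kramer's code. We need a version of that code which tolerates non-Gaussian noise and rounding. The construction below is a time-invariant form of the one in [10]; see also [17].

**Lemma 6.** Fix $0<\varepsilon<r$, a power of two $m$, and $\gamma\ge0$, with $r\ge1$ if $\gamma>0$. Consider the feedback channel

$$y_t=\sum_{i=1}^mx_{it}+z_t+\zeta_t,$$

where the $z_t$ are i.i.d. with mean zero and variance one, and the $\zeta_t$ are arbitrary subject to $|\zeta_t|\le\gamma$. There are a constant $C$ and codes of length $mn_1$, with $L=\lfloor e^{(r-\varepsilon)n_1}\rfloor$ messages per sender, in which no sender ever uses energy more than $Cn_1$. As $n_1\to\infty$, uniformly over the messages, the error probability tends to zero and the total power is at most

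$$(1+2\gamma)^2e^{2r/m}P^*(r)+o(1).$$

*Proof:* Let $\theta_0\in[0,1]^m$ be the vector of messages divided by $L$. Put $\beta=e^{r/m}$ and $\alpha=1-e^{-2r}$. Cycle through $m$ orthonormal Hadamard vectors. When the current vector is $u$, set

$$x_{it}=u_i\theta_{t-1,i},\qquad\theta_t=\beta(\theta_{t-1}-\alpha y_tu).$$

The vector $\theta_t-\beta^t\theta_0$ is public, so each sender can compute its input.

Between successive uses of $u$, the component $g=\langle u,\theta\rangle$ evolves as

$$g'=e^{-r}g-e^r\alpha(z_t+\zeta_t). \tag{7}$$

The initial value decays geometrically. The $z_t$ contribute variance at most $e^{2r}-1$. The $\zeta_t$ contribute at most $e^r\alpha\gamma/(1-e^{-r})\le2\gamma\sqrt{e^{2r}-1}$ in absolute value.

A component that is due to be used in $j$ slots equals $\beta^{-j}$ times its value at that use. The energy in slot $t$ is $|\theta_{t-1}|^2/m$. Up to a vanishing transient, the power is therefore at most

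$$(1+2\gamma)^2\,\frac{e^{2r}-1}m\sum_{j=0}^{m-1}e^{-2rj/m}\le(1+2\gamma)^2e^{2r/m}P^*(r).$$

At the end, the receiver knows $\theta_0$ up to the error $e^{-rn_1}\theta_{mn_1}$. By Chebyshev's inequality, the error probability is $O(L^2e^{-2rn_1})=o(1)$.

Finally, the recursion (7) is stable. There is thus a constant $C$ such that the total energy is at most $Cn_1$ whenever $\sum_tz_t^2\le2mn_1$, an event whose probability tends to one. Let each sender stop before exceeding energy $Cn_1$. This increases the error probability and the power by at most $o(1)$. $\square$

**Theorem 4.** $\displaystyle\lim_{k\to\infty}\sup_{R>0}P_k(R)/P^*(R)=1$.

*Proof:* The main step is the following claim.

> For every $\delta>0$, there are $k_0$ and $R_1$ such that $P_{k_0}(R)\le(1+\delta)P^*(R)$ for all $R\ge R_1$.

Take a large $r$, and let $m$ be the power of two in $[r^2,2r^2)$. Put

$$b=m^4,\qquad D=br,\qquad v=b/4,\qquad\varepsilon=1/r,\qquad\Delta\le1/r .$$

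Next take a large $n_1$ and put $k_0=\lceil(r+1)n_1/\log2\rceil$. Finally let $G\to\infty$. In the proof of the claim, $o(1)$ denotes a quantity that can be made arbitrarily small by choosing $r$, $n_1$ and $G$ large in this order.

We extend the protocol of Section IV, now with $n=mn_1G^2$ slots.

*Forming virtual senders.* A *crew* consists of $bG$ users with $k_0$ bits each. Choose a prime $q_0$ such that

$$\lambda_0:=2^{k_0bG}/q_0^{n_1}=(1+o(1))e^{rn_1},$$

and include $q_0$ as a further factor of $q$, and hence of $Q$. It is larger than the other primes when $G$ is large.

In each run of $n_1$ consecutive slots, one fresh crew is hashed. In each of these slots it sends $\sum_ia_i(w_i)\bmod q_0$, where the $a_i(\cdot)$ are fresh public tables with independent uniform entries. Its members contribute to $\Sigma$ in the same way as team members. There are now $2bG$ contributors per slot, so the decoding of (4) is unchanged.

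The crew's list consists of the words that agree with all $n_1$ hashes. Each incorrect word is in the list with probability $q_0^{-n_1}$. The mean list size is thus at most $1+\lambda_0$.

Call member $i$ *informed* if exactly one word in the list has $i$th symbol $w_i$. By the union bound, a member is uninformed with probability at most $\lambda_02^{-k_0}\le2e^{-n_1}$. An informed member knows the entire word $w$, and hence knows which other members are informed.

Call the crew *active* if at least $(1-1/r)bG$ members are informed. By Markov's inequality, it is inactive with probability at most $2re^{-n_1}$. An inactive crew stays silent. An active crew acts as one sender, whose message is the rank of $w$ in the list, reduced modulo $L$. The informed members share each input equally. This divides its energy by at least $(1-1/r)bG$.

*Using the virtual senders.* The $m$ crews hashed during a frame of $mn_1$ slots run the code of Lemma 6 in the next frame. To send $x$, a crew adds $Q[\sqrt v\,x]$ to $T$, where $[\cdot]$ denotes rounding toward zero. This leaves all lower digits unchanged. In place of $F$, the receiver reads

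$$\Gamma=F+\sum_{i=1}^m[\sqrt v\,x_i].$$

The quantity $(\Gamma-b/2)/\sqrt v$ is the output of the channel in Lemma 6, with $z=(F-b/2)/\sqrt v$ and $\gamma=m/\sqrt v=2/m$. Because of the public coins, this noise is i.i.d. and independent of the crews' words and lists.

*Power.* By the energy cap in Lemma 6, frames containing an inactive crew make a negligible contribution. So does the event that some $|N_t|$ exceeds $G$. Since $P^*(r)\le e^{2r}/(2r)$, the crews' power is at most

$$(1+o(1))\,\frac{\Delta^2Q^2v\,e^{2r}}{2r\,bG}. \tag{8}$$

All other transmissions still satisfy (6). The ratio of (6) to (8) is $O(bDre^{-2r})=o(1)$, because $b$ and $D$ are polynomial in $r$. Thus (8) also bounds the total power.

*Rate.* The crews add $k_0bG\log2/n_1=\log q_0+r+o(1)$ to the rate of the block. The term $\log q_0$ is accounted for by the new value of $\log Q$.

We add two steps to the entropy estimate of Lemma 5, directly after revealing the $N_t$. First reveal which crews were active, together with their virtual messages. By Lemma 6 and Fano's inequality, this costs $o(1)$ per slot. It determines the crews' inputs, and hence every $F$. Then reveal the crews' words. The cost per slot is at most

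$$\frac1{n_1}\left[\log\Big(1+\frac{1+\lambda_0}L\Big)+2re^{-n_1}\log L\right]=o(1).$$

The unfinished crews in the last frame add a vanishing amount. The remaining steps of Lemma 5 are unchanged, with the completion now run at the power in (8). Therefore (5) holds with $r$ added to its right side.

The binomial entropy satisfies $H(F)=\frac12\log(2\pi ev)+o(1)$. We conclude that a rate

$$R=\log(\Delta Q\sqrt v)+r-o(1) \tag{9}$$

is achievable. Moreover,

$$\log Q=bG\,(k_0/n_1+1)\log2+O(\log G),$$

so $R\le(r+3)bG$ for large $G$. Combining (8) and (9) gives

$$P\le(1+o(1))\,\frac{r+3}r\cdot\frac{e^{2R}}{2R}=(1+o(1))P^*(R).$$

For fixed $r$ and $n_1$, successive values of $\log Q$ differ by at most a constant $c_2$. All the estimates are uniform over $\Delta\in[e^{-c_2}/r,1/r]$. Hence (9) covers every sufficiently large $R$.

The block contains both one-bit and $k_0$-bit users. Run it $k_0$ times with fresh crews, and let one $k_0$-bit user take each one-bit role throughout. All users then have $k_0$ bits. This proves the claim.

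*Conclusion.* Divide a $k$-bit message into pieces of $k_0$ bits and fewer than $k_0$ remaining bits. Time-sharing and Theorem 3 give

$$P_k(R)\le(1+\delta+ck_0/k)P^*(R)\qquad\text{for }R\ge R_1 .$$

For $R\le\delta$, (2) gives $P_k(R)\le(1+2\delta)P^*(R)$.

For each fixed $R$, apply Lemma 6 directly to the Gaussian channel, with $\gamma=0$, $r=R+2\varepsilon$, and the least $n_1$ for which $L\ge2^k$. Remove the remaining errors by Lemma 2. Taking $m$ large and $\varepsilon$ small shows that $\limsup_kP_k(R)\le P^*(R)$. Since $P_k$ is monotone and $P^*$ is continuous, a finite grid makes this bound uniform on $[\delta,R_1]$.

As $\delta$ is arbitrary, Theorem 1 completes the proof. $\square$

## VI. Concluding Remarks

With feedback, the long-message limit (1) determines the energy cost of the many-user Gaussian channel to within an absolute factor, for every message length and spectral efficiency. For any prescribed loss in decibels, one finite message length suffices at all spectral efficiencies. One-bit users already obtain the full leading-order feedback gain at low spectral efficiency, and the full $\frac12\log\log P$ term at high spectral efficiency.

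The results assume noiseless output feedback and constrain expected energy. We have not evaluated the constant $c$, and forming the lists by exhaustive search takes time exponential in $R$. The exact value of $P_k(R)$ for finite $k$ remains open.

## Appendix: Proof of Lemma 3

*One source on a private channel.* Suppose first that the source has a unit-noise feedback channel to itself. Its bits take turns, each for $\ell_0$ steps. During the turn of bit $B$, its holder sends $x=a(B-p)$, where $a>0$ is small and $p$ is the current posterior probability of $B=1$.

By Hoeffding's lemma, the output $y$ satisfies

$$\mathsf E[e^{\theta y}\mid\text{past}]\le e^{\theta^2(1+a^2/4)/2}.$$

The variational formula for divergence then shows that $\mathcal N(x,1)$ has divergence at least $x^2/(2+a^2/2)$ from the conditional law of $y$. Averaging and using the chain rule, the total energy $E$ satisfies

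$$E\le(2+a^2/2)H .$$

The energy of a step is $a^2\mathsf E[p(1-p)]$, which does not increase during a turn. At the end of a turn, therefore,

$$\mathsf E|B-p|=2\mathsf E[p(1-p)]\le\frac{2E}{a^2\ell_0}.$$

Choose $a$ small and then $\ell_0$ large. The energy is then at most $2H$ plus an arbitrarily small amount, and every $\mathsf E|B-p|$ is arbitrarily small.

Discard steps of zero energy, and denote the energies of the others by $E_1,\dots,E_\ell$. By Bayes' rule, all inputs and posteriors are bounded continuous functions of $W$, the prior vector $\mathsf P(W=\cdot\,|U)$, and the earlier outputs.

*Adding one layer.* Fix $\nu<1/E$. Interleave $m$ independent copies of the given block, so that frame $t$ consists of slot $t$ of every copy. Assume for now that all previous frames have been cleaned of the new layer. The outputs that these copies would produce in frame $t$ are then i.i.d., with finite fourth moment. Denote their second moment by $v_t$. The average of $v_t$ over $t$ is $1+S$. Put

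$$\sigma^2=\frac{v_t}{1-\nu E}.$$

Assign $K=\lfloor\nu m\rfloor$ fresh source copies to the frame, and divide it into segments of lengths $m_j\sim mE_j/E$. In each slot $h$ of segment $j$, source $g$ sends $\sigma s_{gh}x_{gj}/\sqrt{m_j}$. Here $x_{gj}$ is its $j$th input under the private-channel procedure, and the $s_{gh}$ are independent public fair signs. As its $j$th output, it uses

$$y_{gj}=\frac1{\sigma\sqrt{m_j}}\sum_hs_{gh}Y_h .$$

We claim that, as $m\to\infty$, any two sources converge jointly in law to two independent copies of the private-channel procedure.

Suppose this holds before segment $j$. By exchangeability and boundedness, $K^{-1}\sum_gx_{gj}^2\to E_j$ in probability. Let $Y'_h$ be the output with sources $1$ and $2$ removed. Given all the sources and all their earlier outputs, the $Y'_h$ in this segment are i.i.d., with bounded fourth moments and with second moment

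$$v_t+\frac{\sigma^2}{m_j}\sum_{g>2}x_{gj}^2\ \longrightarrow\ v_t+\sigma^2\nu E=\sigma^2 .$$

Thus $m_j^{-1}\sum_h(Y'_h)^2\to\sigma^2$ and $m_j^{-1/2}\max_h|Y'_h|\to0$ in probability. Now

$$y_{1j}=x_{1j}+\frac{x_{2j}}{m_j}\sum_hs_{1h}s_{2h}+\frac1{\sigma\sqrt{m_j}}\sum_hs_{1h}Y'_h ,$$

and similarly for source $2$. The middle term vanishes in probability. Conditionally on the $Y'_h$, Lindeberg's theorem shows that the last terms for the two sources converge to independent standard Gaussian variables, independent of the past. The claim follows by induction.

The new layer therefore has an arbitrarily small bit error probability. After each frame, apply Lemma 2 in separate slots. At arbitrarily small relative cost, every source in the frame is then known with probability tending to one. Everyone subtracts the new layer, and the copies of the block receive their proper feedback before frame $t+1$.

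The number of frames is fixed, so all these subtractions succeed with probability tending to one. After a failure, the conditional expected energy of each frame is still $O(m)$, because the inputs $x_{gj}$ and those of the block are bounded. Failures also add only $o(1)$ to the bit error probabilities used in Lemma 2. Their effect is therefore negligible.

The random signs remove all cross terms involving the new layer. In frame $t$, it consequently adds $\nu E\sigma^2+o(1)$ to both powers. Up to arbitrarily small errors, one layer carries $\nu$ sources per slot, multiplies $1+S$ by $(1-\nu E)^{-1}$, and increases $P$ by the same amount as $S$.

*Adding many layers.* The result is again a block, so the construction can be repeated. Add $L$ layers, each with $\nu=\rho/(HL)$. Together they carry $\rho/H$ sources per slot and multiply $1+S$ by

$$\Big(1-\frac{\rho E}{HL}\Big)^{-L}.$$

For small $a$ and large $L$, this exceeds $e^{2\rho}$ by at most an arbitrarily small amount. With $a$ and $L$ fixed, choose the errors in each layer small enough. $\square$
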